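\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cI{\mathcal{I}}
\def\cW{\mathcal{W}}
\def\dd{\mathfrak{d}}
\def\Id{\mathrm{Id}}
\def\htop{h_{\mathrm{top}}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}

\begin{document}

\title{Extensive dimension and Kaplan--Yorke formula\\ in lattices of coupled maps with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper addresses the fractal dimension of repellers in lattices of weakly coupled expanding maps with holes. For piecewise affine local maps with constant slope and short range convolution couplings on $\Z^d$, it is proved that the Hausdorff dimension of spatially periodic approximations grows linearly with the volume, and that the dimension per lattice unit is given by the Kaplan--Yorke formula, without any exceptional parameter. The same number is the metric mean dimension of the infinite repeller. The formula is a property of the thermodynamic limit: in the standard diffusive example, it fails on every large finite lattice. It also holds for lattices of fat baker's maps, where an arbitrarily weak coupling removes the dimension drop at Pisot parameters. The proof relies on an inverse inequality for the entropy of sums whose constants do not depend on the number of sites.
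\end{abstract}

\section{Introduction}
Coupled Map Lattices (CML) are the simplest deterministic models in which chaos is distributed over space as well as time \cite{CF05}. A basic expectation about such systems, which goes back to Ruelle \cite{R82}, is that their dynamical quantifiers are proportional to the volume. For lattices of weakly coupled expanding maps with holes, Bardet and Fernandez confirmed this expectation for the escape rate, and computed the rate per lattice unit in a piecewise affine example \cite{BF10}.

The quantifier by which extensive chaos is usually defined is the fractal dimension. In practice, the dimension per site is not measured. It is inferred from the Lyapunov spectrum by the Kaplan--Yorke formula \cite{KY79,G89,PW99}, whose counterpart for repellers, due to Kantz and Grassberger \cite{KG85}, relates the dimension to the escape rate. The formula provides an upper bound. Whether it provides the true value in extended systems is recorded as unknown in \cite{G96}, and we know of no deterministic, translation invariant lattice with non-trivial coupling for which this has been decided. The infinite dimensional fractals whose mean dimensions have been computed \cite{T25,Hu24} are built from contractions that act site by site.

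In finite dimension, the formula holds for random diffeomorphisms \cite{LY88} and for self-affine sets with typical translations \cite{F88}, and it fails at some arithmetic parameters \cite{AY84}. Explicit sufficient conditions originate in the work of Hochman \cite{H14,H15}. The exact overlaps conjecture on the line has recently been proved \cite{O26,KK26}, and Rapaport has obtained the formula for homogeneous diagonal self-affine measures with distinct exponents and no exact overlaps in any coordinate \cite{R23,R26}. These results do not give access to CML. Random or generic perturbations destroy the translation symmetry, this symmetry itself produces exact overlaps in every Fourier mode, and the estimates in the proofs depend on the dimension of phase space.

The goal of this paper is to prove the Kaplan--Yorke formula per lattice unit, for all values of the parameters, when the local map has constant slope. We first describe the lattices and the random configurations that they generate (section 2), and recall the value predicted by the Lyapunov exponents (section 3.1). The diffusive example of \cite{BF10} shows that this prediction is wrong on every large periodic lattice (section 3.2). We then state that it becomes exact in the thermodynamic limit, for repellers as well as for attractors of coupled baker's maps (section 3.3). Both results derive from an infinite dimensional version of Hochman's theorem, which is proved in section 4 and applied in section 5.

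The general strategy, which opposes separation to the lack of entropy growth under convolution, is Hochman's. The use of projections on slow directions comes from \cite{LY85}, and their treatment one subset of directions at a time is inspired by \cite{R23}. Gaussian smoothing has been used for self-similar measures by Kittle \cite{K24}, and the identities that relate information to estimation are those of \cite{GSV05,PV06}. The two main ingredients added here are an inverse inequality that is uniform in the number of sites (Lemma \ref{INVERSE}), and the fact that any band of frequencies inherits the separation of the whole system (Lemma \ref{BAND}).

\section{Weakly coupled lattices of piecewise affine maps}
Let $d\geq 1$ and $\T^d=\R^d/\Z^d$, with Haar measure $|\cdot|$. A {\bf convolution operator} $C$ with real kernel $\{c_n\}$ and its {\bf symbol} $\hat c$ are defined by
\[
(Cx)_s=\sum_{n\in\Z^d}c_nx_{s-n},\qquad \hat c(\omega)=\sum_{n\in\Z^d}c_ne^{2i\pi n\cdot\omega}.
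\]
It is of {\bf short range} if $\sum_n\zeta^{|n|}|c_n|<\infty$ for some $\zeta>1$, that is, if $\hat c$ is real analytic. A {\bf coupling} is a short range convolution operator with $c_n\geq 0$ and $\sum_nc_n=1$.

The CML is the map $F=C\circ F_0$ of $\ell^\infty(\Z^d)$, where $C$ is a coupling and $(F_0x)_s=f(x_s)$. The local map $f$ belongs to the Pianigiani--Yorke class considered in \cite{BF10} and has {\bf constant slope}. Namely, there are finitely many disjoint compact intervals $\text{I}_i$ and real numbers $a,b_i$, with $|a|>1$, such that
\begin{itemize}
\item[(i)] $f(x)=a(x-b_i)$ on $\text{I}_i$,
\item[(ii)] $f(\text{I}_i)$ either misses $\text{I}_j$ or contains it in its interior, in which case the transition $i\to j$ is allowed,
\item[(iii)] the graph of allowed transitions is strongly connected.
\end{itemize}
Let $\Omega$ be the corresponding topological Markov chain and $\htop$ its topological entropy. The {\bf repeller} $K$ consists of the configurations $x$ such that every $(F^tx)_s$, $t\geq 0$, lies in some interval $\text{I}_{\theta^t_s}$. With $\Z_L=\Z/L\Z$, its {\bf periodic approximations} are the sets $K_L=K\cap\R^{\Z_L^d}$.

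We say that the coupling is {\bf weak} if $\|C^{-1}\|<|a|$ and if the itinerary $x\mapsto\{\theta^t_s\}$ is a bijection from $K$ onto $\Omega^{\Z^d}$. This holds as soon as $\|\Id-C\|$ is smaller than a constant that only depends on $f$, see \cite{AF00} and \cite[Theorem 2.1 and Appendix A]{BF10} (the argument there only involves operator norms and applies to any $d$). Solving the iteration backwards then shows that the points of $K$ are given by
\begin{equation}
x=\sum_{t\geq 0}A^tb(\theta^t),\qquad A=(aC)^{-1},\qquad b(\theta)_s=b_{\theta_s}.
\label{CODING}
\end{equation}

This expression suggests a more general object. Let $A$ be a short range convolution operator whose symbol $\alpha$ satisfies $0<|\alpha|<1$, and let
\[
\chi(\omega)=-\log|\alpha(\omega)|.
\]
Let $\{P_w\}_{w\in\cW}$ be a finite family of short range convolution operators, and let the {\bf digits} $\vartheta^t_s$ ($t\geq0$, $s\in\Z^d$) be i.i.d.\ random elements of $\cW$, of entropy $h$. The associated {\bf affine field} and its truncations are
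\begin{equation}
X=\sum_{t\geq 0}\sum_{w\in\cW}A^tP_w1_{\{\vartheta^t=w\}},\qquad U_m=\sum_{0\leq t<m}\sum_{w\in\cW}A^tP_w1_{\{\vartheta^t=w\}}.
\label{FIELD}
\end{equation}
We have $X=U_m+A^mX'$, where $X'$ is a copy of $X$ that is independent of $U_m$. The same formula, with i.i.d.\ digits indexed by $\Z_L^d$, defines a random vector $X^L\in\R^{\Z_L^d}$.

Throughout, $\kappa$ denotes a positive constant that may change from line to line, and that does not depend on $L$, on $m$ or on the resolution. The symbols of $A$ and $P_w$ are holomorphic and bounded in a complex neighborhood of $\T^d$, on which $\sup|\alpha|<1$. Therefore
\begin{equation}
\text{the kernel of } A^tP_w\text{ at } n \text{ is bounded by }\kappa e^{-(t+|n|)/\kappa}.
\label{LOCAL}
\end{equation}

\section{Dimension per lattice unit}
\subsection{Approach via Lyapunov exponents}
On the lattice $\Z_L^d$, the Lyapunov exponents of $F$ are the numbers $\chi(k/L)$, $k\in\Z_L^d$, where $\chi=\log|a\hat c|$. The Kaplan--Yorke rule fills up the directions one after the other, beginning with the slowest, until the entropy is exhausted. Accordingly, let $\chi^*$ be the non-decreasing rearrangement of $\chi$ on $[0,1]$. Given an entropy per site $h$, the {\bf Lyapunov dimension per lattice unit} $\dd=\dd(h,\chi)$ is defined by
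\[
\int_0^{\dd}\chi^*(u)du=h\quad\text{if}\quad h<\int_{\T^d}\chi,\qquad \dd=1\quad\text{otherwise}.
\]
Two equivalent expressions will be needed:
\begin{equation}
\dd(h,\chi)=\min_{\tau\geq 0}\left\{\tau h+\int_{\T^d}(1-\tau\chi)_+\right\}=\int_0^\infty\min\left\{h,\int_{\{\tau\chi<1\}}\chi\right\}d\tau .
\label{KY}
\end{equation}
For the first one, the bracket is at least $\tau h+\int_0^\dd(1-\tau\chi^*)\geq\dd$, with equality at $\tau=1/\chi^*(\dd)$ if $\dd<1$ and at $\tau=0$ otherwise. The second one follows because $\int_{\{\tau\chi<1\}}\chi$ is non-increasing and is the opposite of the derivative of $\int(1-\tau\chi)_+$.

For constant slope, the escape rate per lattice unit of \cite{BF10} equals $\gamma_\infty=\int\chi-\htop$. The claim that $\dd=\dd(\htop,\chi)$ is the dimension per site of the repeller is thus the Kantz--Grassberger relation
\[
\gamma_\infty=\int_{\dd}^1\chi^*(u)du,
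\]
which says that escape takes place along the directions that the repeller leaves empty.

\subsection{Motivating example: CML with Lorenz-type map}
As in \cite[section 3.2]{BF10}, take $d=1$, the diffusive coupling
\begin{equation}
(Cx)_s=(1-\epsilon)x_s+\frac{\epsilon}{2}(x_{s-1}+x_{s+1}),
\label{LAPLACE}
\end{equation}
and the map $f$ given by $ax$ for $x<\frac12$ and by $ax+1-a$ otherwise. There are two symbols and all transitions are allowed. For a suitable choice of the intervals, the coupling is weak when $a(1-2\epsilon)>2$. The Lyapunov dimension per lattice unit is the solution of
\begin{equation}
\int_0^{\dd}\log\big(a(1-\epsilon-\epsilon\cos\pi u)\big)du=\log 2 ,
\label{EXPLICIT}
\end{equation}
and it is a strictly increasing function of $\epsilon$.

One could hope to establish this value by proving the Kaplan--Yorke formula for each $K_L$, namely $\dim K_L=\dd_L$ where
\[
\dd_L=\min_{\tau\geq0}\Big\{\tau L\log 2+\sum_{k\in\Z_L}\big(1-\tau\chi(k/L)\big)_+\Big\}.
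\]
However, {\em for every $\epsilon>0$ and every sufficiently large $L$, the upper box dimension of $K_L$ is strictly smaller than $\dd_L$}. Indeed, the largest exponent $\log a$ is only attained by the constant mode. For $L$ large, the other exponents add up to more than $L\log2$, so that the minimum is attained at some $\tau_1>\tau_0=1/\log a$. Given $\delta>0$, let $m_j=\lceil\tau_j|\log\delta|\rceil$. Exchanging the two constant symbol configurations at times $t\geq m_0$ moves the point (\ref{CODING}) by $O(\delta)$ only. Hence $K_L$ lies within $O(\delta)$ of $2^{Lm_0}(2^L-1)^{m_1-m_0}$ translates of the image of a fixed cube under $A^{m_1}$. Lemma \ref{COVER} below gives
\[
\overline{\dim}_BK_L\leq\dd_L-(\tau_1-\tau_0)\log\frac{2^L}{2^L-1}.
\]
There are many other coincidences of this kind, which depend on the divisors of $L$ and on the arithmetic of $a$ and $\epsilon$. What has to be shown is that their total effect is $o(L)$.

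\subsection{Approach via coverings}
Given a set $E$ and a random vector $x$ in $\R^\nu$, let $N(E,\delta)$ be the number of cubes of the grid of mesh $\delta$ that meet $E$, and let $H(x,\delta)$ be the entropy of the cube that contains $x$. The restriction of configurations to the box $\Lambda_L=\{0,\dots,L-1\}^d$ is denoted by $|_L$.

A dimension per lattice unit can be defined in two ways. One can compute the dimension of the periodic approximations and then let $L\to\infty$. One can also work in the infinite lattice and let the resolution go to 0 last. The latter procedure defines the {\bf metric mean dimension} of the spatial translations \cite{LW00}, and corresponds to the approach of \cite{CE99}. The main result says that both procedures give the Kaplan--Yorke value.

\begin{Thm}
Let $f$ satisfy {\rm (i)--(iii)}, let $C$ be any weak coupling on $\Z^d$, and let $\chi=\log|a\hat c|$. Then
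\[
\lim_{L\to\infty}\frac{\dim_HK_L}{L^d}=\lim_{L\to\infty}\frac{\overline{\dim}_BK_L}{L^d}=\lim_{\delta\to0}\lim_{L\to\infty}\frac{\log N(K|_L,\delta)}{L^d|\log\delta|}=\dd(\htop,\chi).
\]
\label{THMREP}
\end{Thm}
In particular, (\ref{EXPLICIT}) is the dimension per site in the example above, for all $a$ and $\epsilon$ such that $a(1-2\epsilon)>2$.

There are two analogous notions for an affine field. The law of $X^L$ is a self-affine measure and is therefore exact dimensional \cite{F23}. Its dimension $\dim X^L$ equals $\lim_{\delta\to0}H(X^L,\delta)/|\log\delta|$, and is a lower bound for the Hausdorff dimension of its support \cite{Y82}. In the infinite lattice, we consider the {\bf information dimension per lattice unit} \cite{GK19}
\[
\dim_\infty X=\lim_{\delta\to0}\lim_{L\to\infty}\frac{H(X|_L,\delta)}{L^d|\log\delta|}.
\]
Here and in Theorem \ref{THMREP}, the inner limit exists by sub-additivity.

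Our second result concerns attractors. The {\bf baker's map} with ratio $\lambda\in(0,1)$ sends $(u,y)\in[0,1)\times[-1,1]$ to $(2u\bmod 1,\lambda y\pm(1-\lambda))$, where the sign is given by the first binary digit of $u$. Put one such map at each site and apply a coupling $C$ to the variables $y$. The natural (SRB) measure is the product of Lebesgue measure in $u$ and of the law of the affine field
\begin{equation}
X=(1-\lambda)\sum_{t\geq0}\lambda^tC^{t+1}\vartheta^t,
\label{BAKER}
\end{equation}
where the $\vartheta^t_s$ are independent fair signs. The Kaplan--Yorke prediction for its dimension per site is $1+\dd(\log2,\chi)$, with $\chi=-\log|\lambda\hat c|$.

\begin{Thm}
Let $C$ be a coupling with finitely many, and at least two, non-zero coefficients, such that $\hat c$ does not vanish. For every $\lambda\in(0,1)$, the field {\rm (\ref{BAKER})} satisfies
\[
\lim_{L\to\infty}\frac{\dim X^L}{L^d}=\dim_\infty X=\dd(\log2,\chi).
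\]
\label{THMBAKER}
\end{Thm}
Without coupling, this conclusion is false when $1/\lambda\in(1,2)$ is a Pisot number. This is the classical counter-example to the Kaplan--Yorke formula \cite{G63,AY84}. With the coupling (\ref{LAPLACE}) and $0<\epsilon<\frac12$, the theorem shows that $X$ has dimension 1 per site if and only if $\lambda(1-\epsilon+\sqrt{1-2\epsilon})\geq1$. At Pisot parameters, the dimension per site thus jumps to 1 as soon as the coupling is switched on.

Both theorems rest on a formula that holds for every affine field. It involves the entropy that remains {\bf visible} at exponentially small scales,
\[
h_*=\sup_{p>0}\ \limsup_{m\to\infty}\ \frac1m\lim_{L\to\infty}\frac{H(U_m|_L,e^{-pm})}{L^d}.
\]
We have $h_*\leq h$ because, by (\ref{LOCAL}), the digits in a slightly larger box determine $U_m|_L$ up to $e^{-pm}$. The equality $h_*=h$ is an averaged form of exponential separation.

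\begin{Thm}
For every affine field, $\dim_\infty X$ exists and
\[
\dim_\infty X=\dd(h_*,\chi)\leq\liminf_{L\to\infty}\frac{\dim X^L}{L^d}\leq\limsup_{L\to\infty}\frac{\dim X^L}{L^d}\leq\dd(h,\chi).
\]
\label{THMFIELD}
\end{Thm}
No assumption is made on the slow Fourier modes, although the dimension is determined by the projections on these modes. The following questions are left open.
\begin{itemize}
\item[$\bullet$] Extend Theorem \ref{THMREP} to local maps whose slope is not constant. Our proof requires the derivative to be the same convolution operator at every point, and does not apply to that case.
\item[$\bullet$] Decide whether $h_*=h$ for every affine field without exact overlaps.
\item[$\bullet$] Estimate the size of $\dd_L-\dim_HK_L$ in the example of section 3.2.
\end{itemize}

\section{Proof of Theorem \ref{THMFIELD}}
\paragraph{First step: Upper bound for the periodic approximations.}
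\begin{Lem}
Given $r>0$, if $E$ is a translate of $A^m[-r,r]^{\Z_L^d}$, then
\[
\log N(E,\delta)\leq\kappa L^d+\sum_{k\in\Z_L^d}\big(|\log\delta|-m\chi(k/L)\big)_+,\quad\forall\delta\in(0,1).
\]
\label{COVER}
\end{Lem}
\begin{proof}
Let $\nu=L^d$. The singular values of $A^m$ on $\R^{\Z_L^d}$ are the numbers $e^{-m\chi(k/L)}$. Hence the cubes that meet $E$ lie in an ellipsoid with semi-axes $2\sqrt\nu\max\{re^{-m\chi(k/L)},\delta\}$. Since a Euclidean ball of radius $\sqrt\nu$ has volume at most $(2\pi e)^{\nu/2}$, the claim follows by comparing volumes.
\end{proof}
Given the digits at times $t<m$, the vector $X^L$ belongs to such a set $E$. Thus $H(X^L,\delta)$ is at most $mhL^d$ plus the bound in the lemma. Taking $m=\lceil\tau|\log\delta|\rceil$ and $\delta\to0$, we get
\[
\dim X^L\leq\tau hL^d+\sum_{k\in\Z_L^d}\big(1-\tau\chi(k/L)\big)_+ .
\]
The last term is a Riemann sum, and (\ref{KY}) yields the last inequality in the theorem.

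\paragraph{Second step: Replacing partitions by Gaussian noise.}
The letter $Z$ stands for a family of independent standard Gaussian variables, independent of the signal to which it is added. For a square integrable random vector $x\in\R^\nu$, let $I[x]=I(x;x+Z)$ be the mutual information between $x$ and its noisy version. When $x$ is bounded, we have
\begin{equation}
\big|H(x,\delta)-I[x/\delta]\big|\leq\kappa\nu .
\label{HI}
\end{equation}
Indeed, given the cube, each coordinate of $x/\delta$ has variance at most 1. Conversely, given $x/\delta+Z$, each coordinate of the cube is known up to an integer of bounded second moment.

From now on, we center the indicator functions in (\ref{FIELD}), which only translates $X$. A {\bf field} is a real, centered, stationary process $\xi=\{\xi_s\}_{s\in\Z^d}$ with bounded spectral density $\Phi_\xi$. Fields that appear together are jointly stationary. The processes $X$ and $U_m$ are fields, and $\Phi_{U_m}$ is bounded uniformly in $m$. A {\bf filter} is a bounded measurable function on $\T^d$ such that $v(-\omega)=\overline{v(\omega)}$, and a {\bf gain} is a non-negative filter. The convolution $v\xi$ with symbol $v$ is defined in $L^2$ and has spectral density $|v|^2\Phi_\xi$. Filters commute with conditional expectations. Subsets of $\T^d$ are measurable and symmetric, and relations between spectral densities are meant almost everywhere.

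The {\bf information} of a field is
\[
\cI(\xi)=\lim_{L\to\infty}L^{-d}I[\xi|_L]=\inf_{\Lambda\text{ box}}|\Lambda|^{-1}I[\xi|_\Lambda].
\]
By (\ref{HI}), we have $h_*=\sup_p\limsup_m\frac1m\cI(e^{pm}U_m)$. Consider the best estimate of the noise given the whole observation, $\rho_s=\E[Z_s\,|\,\xi+Z]$. We denote by
\[
J(\xi)=\Phi_\rho\qquad\text{and}\qquad D(\xi)=\Phi_{Z-\rho}=1-J(\xi)
\]
the spectral densities of this estimate and of its error. These are even functions with values in $[0,1]$. The function $J(\xi)$ is the Fisher information of $\xi+Z$, resolved in frequency. One may think of $D(\xi)(\omega)$ as the dimension of $\xi$ at scale 1 in the direction $\omega$. The following standard properties are proved in Appendix \ref{A-CALCULUS}.

\begin{Lem}
Let $\xi,\upsilon$ be fields and let $v$ be a filter.
\begin{itemize}
\item[(a)] If $\xi$ and $\upsilon$ are independent, then $J(\xi+\upsilon)\leq J(\xi)$ and $\cI(\xi)\leq\cI(\xi+\upsilon)\leq\cI(\xi)+\cI(\upsilon)$.
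\item[(b)] $|\cI(\xi)-\cI(\upsilon)|\leq\|\xi_0-\upsilon_0\|_2$.
\item[(c)] For every real filter $g$,
\[
\cI(e^g\xi)-\cI(\xi)=\int_0^1\!\int_{\T^d}g\,D(e^{tg}\xi)\,d\omega\,dt .
\]
\item[(d)] $D(v\xi)$ and $\cI(v\xi)$ only depend on $|v|$, and $\cI(v\xi)$ is non-decreasing in $|v|$. Moreover, $D(\xi)\leq\Phi_\xi/(1+\Phi_\xi)$ and $\cI(\xi)\leq\frac12\int\log(1+\Phi_\xi)$.
\item[(e)] $\cI(\xi)$ is unchanged if the sites are relabeled by an element of $GL_d(\Z)$.
\item[(f)] If $v$ is continuous, then $L^{-d}I[vX^L]\to\cI(vX)$ as $L\to\infty$.
\end{itemize}
\label{CALCULUS}
\end{Lem}

\paragraph{Third step: An inverse inequality for sums.}
The next statement replaces Hochman's inverse theorem. It says that if adding $\upsilon$ hardly changes the Fisher information of $\xi$, then $\xi$ has almost full dimension in every direction in which $\upsilon$ has dimension at a smaller scale. The projection identity in the proof is the one behind Stam's inequality, and its combination with Hermite expansions is reminiscent of \cite{B86}.

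\begin{Lem}
Let $\xi$ and $\upsilon$ be independent fields, and let $\sigma$ be a gain such that $\inf\sigma>0$ and $\bar\sigma=\sup\sigma<1$. Then
\[
\int_{\T^d}\sigma\,J(\xi)\,D(\sigma^{-1}\upsilon)\leq\left(\int_{\T^d}\big(J(\xi)-J(\xi+\upsilon)\big)\right)^{1/2}+\bar\sigma^2 .
\]
\label{INVERSE}
\end{Lem}
\begin{proof}
Write $Z=\sigma Z'+\sqrt{1-\sigma^2}\,Z''$, where $Z',Z''$ are independent white noises, independent of $(\xi,\upsilon)$. Let $Y=\sigma^{-1}\upsilon+Z'$ and
\[
\rho=\E[Z\,|\,\xi+Z],\qquad\tilde\rho=\E[Z\,|\,\xi+\upsilon+Z],\qquad \varphi=Z'-\E[Z'\,|\,Y].
\]
By independence, $\rho=\E[Z\,|\,\xi+Z,\upsilon]$. Hence $\tilde\rho=\E[\rho\,|\,\xi+\upsilon+Z]$ and
\[
\|\rho_0-\tilde\rho_0\|_2^2=\int\big(J(\xi)-J(\xi+\upsilon)\big).
\]
The field $\xi+\upsilon+Z=\xi+\sigma Y+\sqrt{1-\sigma^2}\,Z''$ is a function of $(\xi,Y,Z'')$. Since $(\xi,Z'')$ is independent of $(\upsilon,Z')$, the variable $\varphi_0$ is orthogonal to every such function, and in particular to $\tilde\rho_0$. As $\|\varphi_0\|_2\leq1$, we obtain
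\begin{equation}
\E[\rho_0\varphi_0]\leq\|\rho_0-\tilde\rho_0\|_2 .
\label{ORTHO}
\end{equation}

Given $Z'$, the variables $\rho_0$ and $\varphi_0$ are independent. Therefore $\E[\rho_0\varphi_0]=\E[G\,G']$, where $G=\E[\rho_0|Z']$ and $G'=\E[\varphi_0|Z']$. We expand these two centered variables in Wiener chaos with respect to $Z'$.

Since $\E[\varphi_0Z'_s]=\E[\varphi_0\varphi_s]$, the first chaos of $G'$ is $(D(\sigma^{-1}\upsilon)Z')_0$. Similarly, $\E[\rho_0Z_s]=\E[\rho_0\rho_s]$, so that the first chaos of $\E[\rho_0|Z]$ with respect to $Z$ is $(J(\xi)Z)_0$. Now $G=\E[\E[\rho_0|Z]\,|\,Z']$, and conditioning on $Z'$ sends the $n$-th chaos of $Z$ to the $n$-th chaos of $Z'$ by applying $\sigma^{\otimes n}$ to the kernel (Mehler's formula, see \cite[Chapter 4]{J97}). Thus the first chaos of $G$ is $(\sigma J(\xi)Z')_0$, and the sum of its higher chaoses has norm at most $\bar\sigma^2\|\rho_0\|_2\leq\bar\sigma^2$. It results that
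\[
\E[G\,G']\geq\int\sigma\,J(\xi)\,D(\sigma^{-1}\upsilon)-\bar\sigma^2,
\]
which, together with (\ref{ORTHO}), proves the lemma.
\end{proof}

\paragraph{Fourth step: Entropy carried by a band of frequencies.}
Let $v$ be a gain. Since $X=U_1+AX'$, properties (a) and (d) imply that $J(ve^\chi X)\leq J(vX)$. In other words,
\begin{equation}
n\mapsto D(ve^{n\chi}X)\quad\text{is non-decreasing on }\Z .
\label{MONO}
\end{equation}
The information that the observation $vX+Z$ provides about the first layer of digits is
\begin{equation}
R(v)=\cI(vX)-\cI(ve^{-\chi}X)=\int_0^1\!\int_{\T^d}\chi\,D(ve^{-t\chi}X)\,d\omega\,dt .
\label{DEFR}
\end{equation}
By (b), $R$ is continuous for the norm of $L^2(\T^d)$. It is also non-decreasing in $v$. Indeed, if $g\geq0$, then (c) and (\ref{MONO}) give
\[
R(ve^g)-R(v)=\int_0^1\!\int g\,\big(D(ve^{tg}X)-D(ve^{tg}e^{-\chi}X)\big)\geq0,
\]
and the general case follows by continuity. We define the {\bf entropy of the band} $B\subset\T^d$ by
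\[
h(B)=\lim_{M\to\infty}R(M1_B).
\]
It is non-decreasing in $B$, and $R(v)\leq h(B)$ for every gain that vanishes outside $B$.

\begin{Pro}
For every $B\subset\T^d$, we have $h(B)=\min\left\{h_*,\int_B\chi\right\}$.
\label{PROJ}
\end{Pro}
The proof uses the following statement, which is established in Appendix \ref{A-BAND}. It is a quantitative relative of the classical fact, due to Szeg\H{o}, that a finitely valued sequence with a spectral gap is rigid (see \cite{BSW18} for stationary processes).

\begin{Lem}
If $|B|>0$, then for all $p,\varepsilon>0$ there is $q>0$ such that, for all sufficiently large $m$,
\[
\cI(e^{qm}1_BU_m)\geq\cI(e^{pm}U_m)-\varepsilon m .
\]
\label{BAND}
\end{Lem}

\begin{proof}[Proof of Proposition \ref{PROJ}]
By (d), $D(vX)$ vanishes wherever $v$ does. Hence (\ref{DEFR}) gives $h(B)\leq\int_B\chi$. Next, for $M>0$, $p>\max\chi$ and $m$ large, properties (b) and (d) yield
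\[
mR(M1_B)\leq\sum_{j=1}^mR(Me^{j\chi}1_B)\leq\cI(Me^{m\chi}1_BX)\leq\cI(e^{pm}U_m)+\kappa M,
\]
so that $h(B)\leq h_*$. It remains to prove that $h(B)\geq\int_B\chi$ when $|B|>0$ and $h(B)<h_*$. We say that a gain is {\bf adapted} to $B$ if $c1_B\leq v\leq c^{-1}1_B$ for some $c\in(0,1]$.

\medskip\noindent
{\em 1. There is a set $S\subset B$ with $|S|>0$ such that, for every adapted $v$,}
\begin{equation}
\lim_{n\to\infty}D(ve^{n\chi}X)=1\quad\text{a.e.\ on }S.
\label{SAT}
\end{equation}
By Lemma \ref{BAND} and the definition of $h_*$, there are $\varepsilon>0$, an integer $q$ and an infinite set $\mathcal M\subset\N$ such that
\[
\cI(e^{qm\chi}1_BU_m)\geq m\big(h(B)+2\varepsilon\big),\quad\forall m\in\mathcal M .
\]
On the other hand, for $\eta\in(0,1)$, property (a) and a telescopic sum give
\[
\cI(\eta^{-1}e^{m\chi}1_BU_m)\leq\cI(\eta^{-1}e^{m\chi}1_BX)\leq mh(B)+\cI(\eta^{-1}1_BX).
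\]
Consider the average over the intermediate scales
\[
D_{m,\eta}=\frac1{qm}\int_0^{qm}D\big(\eta^{-1}e^{(m+r)\chi}1_BU_m\big)\,dr ,
\]
understood as a weak integral in $L^\infty(\T^d)$. By (c), (d) and the two previous inequalities, $\int\chi D_{m,\eta}\geq\varepsilon/q$ for all large $m\in\mathcal M$. Let $D_\eta$ be a weak-$*$ limit point of $D_{m,\eta}$ along $\mathcal M$, and let $D_0$ be a weak-$*$ limit point of $D_\eta$ as $\eta\to0$. Then $0\leq D_0\leq1_B$ and $\int\chi D_0\geq\varepsilon/q$. The set $S=\{D_0>0\}$ has therefore positive measure.

Let $v$ be adapted, with constant $c$, and let $\eta<c$. By (\ref{MONO}), the functions $J_n=J(ve^{n\chi}X)$ decrease to a limit $J_\infty$. Hence $\varepsilon_n=\int(J_n-J_\infty)$ tends to 0. Given an integer $n\geq0$ and $t\in[0,1)$, we apply Lemma \ref{INVERSE} with
\[
\xi=ve^{(m+n)\chi}A^mX',\qquad\upsilon=ve^{(m+n)\chi}U_m,\qquad\sigma=\eta\big(ve^{-t\chi}+1_{\T^d\setminus B}\big).
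\]
We have $J(\xi)=J_n$ and $J(\xi+\upsilon)=J_{m+n}$, and $\eta ce^{-\max\chi}\leq\sigma\leq\eta/c$. Consequently
\[
\int J_\infty\,D\big(\eta^{-1}e^{(m+n+t)\chi}1_BU_m\big)\leq\kappa_c\left(\frac{\sqrt{\varepsilon_n}}{\eta}+\eta\right),
\]
where $\kappa_c$ only depends on $c$ and $\chi$. We average over $r=n+t\in[0,qm)$ and let $m\to\infty$. Since $\varepsilon_n\to0$, we obtain $\int J_\infty D_\eta\leq\kappa_c\eta$. Hence $\int J_\infty D_0=0$, which is (\ref{SAT}).

\medskip\noindent
{\em 2. The set $S$ satisfies}
\begin{equation}
h(B)\geq\int_S\chi+h(B\setminus S).
\label{PEEL}
\end{equation}
For $\eta>0$, let $v_n=e^{n\chi}(1_{B\setminus S}+\eta1_S)$. We split $R(v_n)=R'(n,\eta)+R''(n,\eta)$, where
\begin{align*}
R'(n,\eta)&=\cI(v_nX)-\cI(v_ne^{-\chi1_S}X)=\int_0^1\!\int_S\chi\,D(v_ne^{-t\chi1_S}X),\\
R''(n,\eta)&=\cI(v_ne^{-\chi1_S}X)-\cI(v_ne^{-\chi}X)=\int_0^1\!\int_{B\setminus S}\chi\,D(v_ne^{-\chi1_S-t\chi1_{B\setminus S}}X).
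\end{align*}
For each $t$, the gain $v_0e^{-t\chi1_S}$ is adapted. Thus $R'(n,\eta)\to\int_S\chi$ as $n\to\infty$, by (\ref{SAT}). The quantity $R''(n,\eta)$ is non-decreasing in $n$, by (\ref{MONO}). Since $R(v_n)\leq h(B)$, it follows that
\[
h(B)\geq\int_S\chi+R''(n,\eta),\quad\forall n\geq 0,\ \eta>0 .
\]
By (b), $R''(n,\eta)\to R(e^{n\chi}1_{B\setminus S})$ as $\eta\to0$. Letting then $n\to\infty$ proves (\ref{PEEL}).

\medskip\noindent
{\em 3. Exhaustion.} Since $h(\cdot)$ is monotone, the family of subsets $S\subset B$ that satisfy (\ref{PEEL}) is closed under countable increasing unions. It therefore contains an element $S$ that is maximal up to null sets. If $B\setminus S$ had positive measure, we could apply 1 and 2 to this set, because $h(B\setminus S)\leq h(B)<h_*$, and enlarge $S$. Hence $S=B$ up to a null set, and $h(B)\geq\int_B\chi$.
\end{proof}

\paragraph{Fifth step: From bands to dimensions.}
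We write $\delta=e^{-n}$. For a continuous gain $v$, the periodic analogue of (\ref{DEFR}) is
\begin{equation}
R_L(v)=L^{-d}\big(I[vX^L]-I[ve^{-\chi}X^L]\big)=L^{-d}\,I(\vartheta^0;vX^L+Z),
\label{DEFRL}
\end{equation}
where the second equality is the chain rule. This quantity is non-negative. It is non-decreasing in $v$, because an observation with a smaller gain can be simulated from an observation with a larger one. By (f), $R_L(v)\to R(v)$ as $L\to\infty$. A telescopic sum gives
\[
\frac{I[e^nX^L]}{nL^d}=\frac1n\sum_{j\geq0}R_L(e^{n-j\chi})=\int_0^\infty R_L\big(e^{n-\lfloor\tau n\rfloor\chi}\big)\,d\tau .
\]
Let $L$ and $n$ tend to infinity in any manner. Fix $\tau$, and let $v$ be a continuous gain with compact support in the open set $B_\tau=\{\tau\chi<1\}$. For $n$ large we have $e^{n-\lfloor\tau n\rfloor\chi}\geq v$, so that the lower limit of the integrand is at least $R(v)$. By continuity of $R$, the supremum of $R(v)$ over such gains is $h(B_\tau)$. Fatou's lemma, Proposition \ref{PROJ} and (\ref{KY}) now imply
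\[
\liminf_{L,n\to\infty}\frac{I[e^nX^L]}{nL^d}\geq\int_0^\infty h(B_\tau)\,d\tau=\dd(h_*,\chi).
\]
As $n$ may grow arbitrarily fast with $L$, relation (\ref{HI}) yields $\liminf_LL^{-d}\dim X^L\geq\dd(h_*,\chi)$. The same computation with $R$ in place of $R_L$ gives $\liminf_n\frac1n\cI(e^nX)\geq\dd(h_*,\chi)$.

Conversely, fix $\tau>0$ and let $m=\lceil\tau n\rceil$. By (a) and (d),
\[
\cI(e^nX)\leq\cI(e^{m/\tau}U_m)+\cI(e^nA^mX)\leq m\big(h_*+o(1)\big)+\int(n-m\chi)_++\kappa .
\]
Dividing by $n$ and optimizing over $\tau$ gives $\limsup_n\frac1n\cI(e^nX)\leq\dd(h_*,\chi)$. In view of (\ref{HI}), the proof of Theorem \ref{THMFIELD} is complete.

\section{Proof of Theorems \ref{THMREP} and \ref{THMBAKER}}
\paragraph{Upper bounds in Theorem \ref{THMREP}.}
Let $W_m$ be the number of admissible words of length $m$, so that $\frac1m\log W_m\to\htop$. By (\ref{CODING}), the set $K_L$ is covered by $W_m^{L^d}$ sets $E$ as in Lemma \ref{COVER}. Hence
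\[
\log N(K_L,\delta)\leq L^d(\log W_m+\kappa)+\sum_{k\in\Z_L^d}\big(|\log\delta|-m\chi(k/L)\big)_+ .
\]
The itineraries at different sites can be chosen independently, and the kernel of $A^t$ obeys a bound of the form (\ref{LOCAL}). Therefore each point of $K$ coincides on $\Lambda_L$, up to $\delta$, with a point of $K_{L'}$, where $L'=L+\lceil\kappa|\log\delta|\rceil$. It follows that $N(K|_L,\delta)\leq3^{L^d}N(K_{L'},\delta)$. Taking $m=\lceil\tau|\log\delta|\rceil$ and using (\ref{KY}), we see that the three quantities in the theorem have upper limits at most $\dd(\htop,\chi)$.

\paragraph{Lower bounds in Theorem \ref{THMREP}.}
Fix a symbol $i$, and let $\cW$ be the set of admissible words $w=w_0\cdots w_{k-1}$ with $w_0=i$ such that $w_{k-1}\to i$ is allowed. By (iii) and the Perron--Frobenius theorem, $k$ can be chosen so that $\frac1k\log\#\cW$ is arbitrarily close to $\htop$. At each site, concatenate independent uniformly chosen words of $\cW$. The point of $K$ with this itinerary is an affine field $X$, with operator $A^k$, exponents $k\chi$, entropy $h=\log\#\cW$ and $P_w=\sum_{j<k}b_{w_j}A^j$. Moreover $X^L\in K_L$.

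We claim that $h_*=h$. The first digit $\vartheta^0$ consists of the symbol configurations $\theta^0,\dots,\theta^{k-1}$. Knowing $MX^L+Z$ and $\theta^0,\dots,\theta^{j-1}$, one can compute
\[
F^jX^L+M^{-1}A^{-j}Z .
\]
The coordinates of the noise term have variance at most $M^{-2}e^{2k\max\chi}$, the point $(F^jX^L)_s$ lies in $\text{I}_{\theta^j_s}$, and the intervals are at positive distance from each other. So $\theta^j_s$ can be guessed with an error probability that tends to 0 as $M\to\infty$, uniformly in $L$. Fano's inequality and (\ref{DEFRL}) give $R_L(M)\geq h-o(1)$, uniformly in $L$. Hence $h_*\geq h(\T^d)\geq h$, as claimed.

Now $\dim_HK_L\geq\dim X^L$ and $\log N(K|_L,\delta)\geq H(X|_L,\delta)$. By Theorem \ref{THMFIELD}, the three quantities in Theorem \ref{THMREP} have lower limits at least
\[
\dd(\log\#\cW,k\chi)=\dd\big(\tfrac1k\log\#\cW,\chi\big).
\]
We conclude by the continuity of $\dd(\cdot,\chi)$.

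\paragraph{Proof of Theorem \ref{THMBAKER}.}
By Theorem \ref{THMFIELD}, it suffices to show that $h_*\geq\log2$. The first and the last point of the support of $\{c_n\}$ in the lexicographic order are distinct, so one of them, say $n_*$, has weight $c_*\leq\frac12$. Reversing the order if necessary, we assume that $n_*$ is the first. The kernel of $C^{t+1}$ is then supported on $\{n\geq(t+1)n_*\}$ and equals $c_*^{t+1}$ at $(t+1)n_*$.

Group the digits along slanted lines, by setting $\Xi^t_s=\vartheta^t_{s-(t+1)n_*}$ and $\Xi_s=\{\Xi_s^t\}_{0\leq t<m}$. The vectors $\Xi_s$ are independent, with entropy $m\log2$, and
\[
(U_m)_s=(1-\lambda)c_*\sum_{t<m}(\lambda c_*)^t\,\Xi^t_s+\big(\text{a function of }\{\Xi_{s'}\}_{s'<s}\big).
\]
Since $\lambda c_*<\frac12$, distinct values of $\Xi_s$ give values of the first term that differ by more than $e^{-pm}$, for some $p$ independent of $m$. Suppose that the $\Xi_s$ with $s\notin\Lambda_L$ are given. Then the cube of mesh $e^{-pm}$ that contains $U_m|_L$ determines the $\Xi_s$ with $s\in\Lambda_L$, one after the other. Hence $H(U_m|_L,e^{-pm})\geq mL^d\log2$, and $h_*\geq\log2$.

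\appendix
\section{Proof of Lemma \ref{CALCULUS}}\label{A-CALCULUS}
We begin with square integrable random vectors $x,y\in\R^\nu$. The quantity $I[x]$ is the difference between the differential entropies of $x+Z$ and $Z$. It is therefore sub-additive under concatenation of vectors, and it does not increase when coordinates are dropped. If $x$ and $y$ are independent, the chain rule gives $I[x]\leq I[x+y]\leq I[x]+I[y]$. For arbitrary $x$ and $y$, the gradient formula for Gaussian channels \cite{GSV05,PV06} reads
\begin{equation}
\frac{d}{dt}I[x+ty]=\E\big\langle y,\E[Z\,|\,x+ty+Z]\big\rangle .
\label{GRADIENT}
\end{equation}
By the Cauchy--Schwarz inequality, it implies
\begin{equation}
\big|I[x]-I[y]\big|\leq\big(\nu\,\E|x-y|^2\big)^{1/2}.
\label{LIPSCHITZ}
\end{equation}

\paragraph{Proof of (a) and (b).}
The statements on $\cI$ follow from the above. We have seen in the proof of Lemma \ref{INVERSE} that $\tilde\rho$ is the conditional expectation of $\rho$ given $\xi+\upsilon+Z$. Hence $\tilde\rho$ and $\rho-\tilde\rho$ are uncorrelated at all pairs of sites, and $\Phi_{\tilde\rho}\leq\Phi_\rho$.

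\paragraph{Proof of (c).}
Let $\xi^t=e^{tg}\xi$ and $Y^t=\xi^t+Z$. The path $t\mapsto\xi^t_s$ is of class $C^1$ in $L^2$, with derivative $(g\xi^t)_s$. By (\ref{GRADIENT}) and (\ref{LIPSCHITZ}),
\[
I[\xi^1|_L]-I[\xi^0|_L]=\int_0^1\sum_{s\in\Lambda_L}\E\Big[(g\xi^t)_s\,\E\big[Z_s\,\big|\,Y^t|_L\big]\Big]dt .
\]
Divide by $L^d$. By stationarity and martingale convergence, the integrand converges boundedly to $\E\big[(g\xi^t)_0\,\E[Z_0|Y^t]\big]$. Let $\varphi=\xi^t-\E[\xi^t|Y^t]=\E[Z|Y^t]-Z$. Since $\xi^t$ is independent of $Z$, and since $\varphi_0$ is orthogonal to the functions of $Y^t$, this limit equals
\[
\E[(g\xi^t)_0\varphi_0]=\E[(g\varphi)_0\varphi_0]=\int gD(\xi^t).
\]

\paragraph{Proof of (d) and (e).}
Taking $g$ constant in (c) and using (b), we get
\begin{equation}
\cI(\xi)=\int_0^1\frac{dt}{t}\int_{\T^d}D(t\xi)\,d\omega .
\label{SCALAR}
\end{equation}
This proves (e), because a relabeling of the sites composes $D$ with an automorphism of $\T^d$. A filter of modulus one is invertible and preserves the law of $Z$. Hence $D(v\xi)$ only depends on $|v|$, and so does $\cI(v\xi)$ by (\ref{SCALAR}). If $0\leq u\leq v$, then $v=e^g\max\{u,\eta v\}$ for a bounded $g\geq0$. Monotonicity follows from (c), and from (b) as $\eta\to0$.

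The error of the linear estimate $\frac{\Phi_\xi}{1+\Phi_\xi}(\xi+Z)$ of $\xi$ has spectral density $\Phi_\xi/(1+\Phi_\xi)$. It is the sum of $\xi-\E[\xi|\xi+Z]$ and of a field that is uncorrelated with the latter. This gives the bound on $D(\xi)$, and then the bound on $\cI(\xi)$ by (\ref{SCALAR}).

\paragraph{Proof of (f).}
The field $vX$ is obtained from the centered indicators of the digits through the family of symbols $\{v\alpha^t\hat P_w\}_{t,w}$. This family can be approximated in $\ell^2$ norm, uniformly in $\omega$, by a finite family of trigonometric polynomials. Let $V$ and $V^L$ be the resulting field and periodic vector. By Parseval's identity and (\ref{LIPSCHITZ}), uniformly in $L$, it suffices to prove the claim for $V$. Now $V$ and $V^L$ have the same law on a box of side $L-\kappa$. The remaining $O(L^{d-1})$ sites contribute $O(L^{d-1})$ to $I[V^L]$.

\section{Proof of Lemma \ref{BAND}}\label{A-BAND}
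The idea is to recover the digits slab after slab. Once the digits in a half-space are known, the unknown part of $U_m$ has a Fourier transform that is analytic in one variable, and its smallness on $B$ propagates.

We write $U=U_m=T\Theta$, where $\Theta_s\in\R^{m\#\cW}$ collects the centered indicators of the digits $\vartheta^0_s,\dots,\vartheta^{m-1}_s$. The vectors $\Theta_s$ are i.i.d., with covariance at most $\Id$. The symbol of $T$ is the row vector $\{\alpha^t\hat P_w\}_{t<m,\,w\in\cW}$. It is holomorphic and bounded in a complex neighborhood of $\T^d$, uniformly in $m$. By Lemma \ref{CALCULUS}(d), we have $\cI(e^{pm}U)\leq pm+\kappa$.

\paragraph{Choice of coordinates.}
Let $\eta>0$, and write $\omega=(\omega_1,\omega')\in\T\times\T^{d-1}$. We may assume that the set
\[
B'=\big\{\omega'\ :\ |\{\omega_1:(\omega_1,\omega')\in B\}|\geq|B|/2\big\}
\]
has measure at least $1-\eta$. For $d=1$ there is nothing to prove. For $d>1$, the average of $1_B$ over the circles of direction $e_N=(1,N,\dots,N^{d-1})$ retains the Fourier coefficients with $n\cdot e_N=0$. Each $n\neq0$ is eventually discarded, so this average tends to $|B|$ in $L^2$ as $N\to\infty$. It remains to send $e_N$ to the first basis vector by an element of $GL_d(\Z)$, which is legitimate by Lemma \ref{CALCULUS}(e). This changes the constant in (\ref{LOCAL}) and the complex neighborhood, but not the bound on $\Phi_U$.

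Let $\Pi$ be the filter $1_{B'}(\omega')$, with $\Pi=\Id$ if $d=1$. We write $\Theta=\Theta^-+\Theta^+$, where the two parts are supported on $\{s_1<0\}$ and on $\{s_1\geq0\}$ respectively, and we set $Y=e^{qm}1_BU+Z$.

\paragraph{Extrapolation.}
We claim that for every integer $M$ there is $q$ with the following property: for all $m\geq 1$ and all sites $s$ with $0\leq s_1<Mm$, there is a function $\hat U_s$ of $(Y,\Theta^-)$ such that
\begin{equation}
\|(\Pi U)_s-\hat U_s\|_2\leq e^{-pm}.
\label{EXTRAPOL}
\end{equation}

Let $u$ be a finitely supported vector valued sequence on $\{s_1\geq0\}$, and let $V=Tu$. Fix $\omega'\in B'$ and consider the Fourier transform of $V$ as a function $\psi$ of $z=e^{2i\pi\omega_1}$. The Fourier transform $\hat u$ is a polynomial in $z$. Hence there is $r\in(0,1)$, independent of $m$, such that $\psi$ is holomorphic near the annulus $r\leq|z|\leq1$ and
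\[
y:=\|\psi\|_{L^2(\{|z|=r\}\cup\{|z|=1\})}\leq\kappa\|\hat u(\cdot,\omega')\|_{L^2(\T)},
\]
where each circle carries its normalized length. Let $E$ be the section of $B$ above $\omega'$, regarded as a subset of the unit circle, and let $x=\|\psi1_E\|_{L^2}\leq y$. If $\psi\neq0$, then $x>0$. The harmonic measure $\mu$ of a point $z$ with $|z|=\sqrt r$ has a density bounded above and below by positive constants. In particular $\mu(E)\geq\gamma$, for some $\gamma\in(0,1)$ that only depends on $r$ and $|B|$. The subharmonicity of $\log|\psi|$ and Jensen's inequality give
\[
\log|\psi(z)|^2+\gamma\log\frac{y^2}{x^2}\leq\int\log\Big(|\psi|^2\big(y^2/x^2\big)^{1_E}\Big)d\mu\leq\log(\kappa y^2).
\]
That is, $|\psi(z)|\leq\kappa x^\gamma y^{1-\gamma}$. We use Cauchy's formula on $|z|=\sqrt r$, integrate over $\omega'\in B'$ and apply H\"older's inequality. This yields
\[
|(\Pi V)_s|\leq\kappa\,r^{-Mm/2}\,\|1_BV\|_{\ell^2}^\gamma\,\|u\|_{\ell^2}^{1-\gamma}.
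\]
Consequently, there is $q'$, independent of $m$, such that
\[
|(\Pi Tu)_s|^2\leq e^{-2pm}\|u\|_{\ell^2}^2+e^{2q'm}\|1_BTu\|_{\ell^2}^2 .
\]
By the Riesz representation theorem, there are $y_1,y_2\in\ell^2$, with $\|y_1\|^2+\|y_2\|^2\leq1$, such that
\[
(\Pi Tu)_s=e^{-pm}\langle y_1,u\rangle+e^{q'm}\langle y_2,1_BTu\rangle
\]
for all $u$ as above. This is an identity between $\ell^2$ kernels, which can be evaluated at $\Theta^+$. We take $q=q'+p$ and substitute $1_BT\Theta^+=e^{-qm}(Y-Z)-1_BT\Theta^-$. It results that $(\Pi U)_s$ differs from a function of $(Y,\Theta^-)$ by
\[
e^{-pm}\big(\langle y_1,\Theta^+\rangle-\langle y_2,Z\rangle\big),
\]
whose variance is at most $e^{-2pm}$. This proves (\ref{EXTRAPOL}).

\paragraph{Chain rule.}
Let $k$ and $M>2k$ be integers. Let $Q=[0,Mm)\times[0,L)^{d-1}$, and let $Q'$ be the box obtained from $Q$ by removing a margin of width $km$ on every side. We keep $m$ fixed and take $L$ large.

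Tile a large box $\Lambda$ by translates $Q_1,Q_2,\dots$ of $Q$, listed in the lexicographic order. Since the digits are independent,
\[
I\big[e^{qm}1_BU|_\Lambda\big]\geq I(\Theta_\Lambda;Y_\Lambda)=\sum_jI\big(\Theta_{Q_j};Y_\Lambda,\Theta_{Q_1},\dots,\Theta_{Q_{j-1}}\big).
\]
For a tile far from the boundary of $\Lambda$, the data include a large portion of the corresponding translate of $(Y,\Theta^-)$. As $\Theta_Q$ takes finitely many values, martingale convergence gives
\begin{equation}
|Q|\,\cI(e^{qm}1_BU)\geq I(\Theta_Q;Y,\Theta^-).
\label{SLAB}
\end{equation}
Introduce the full observation $W=(e^{pm}U+Z')|_{Q'}$, with a new independent noise $Z'$. The chain rule implies
\begin{equation}
\begin{split}
I(\Theta_Q;Y,\Theta^-)&\geq I(\Theta_Q;W)-I(\Theta_Q;W\,|\,Y,\Theta^-)\\
&\geq I(\Theta;W)-I(\Theta;W\,|\,\Theta_Q)-I(\Theta;W\,|\,Y,\Theta^-).
\end{split}
\label{THREE}
\end{equation}
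We estimate the three terms in turn.

The first one equals $I[e^{pm}U|_{Q'}]$, and is at least $|Q'|\,\cI(e^{pm}U)$.

The second one is at most $\frac12e^{2pm}\sum_{s\in Q'}\mathrm{Var}(U_s|\Theta_Q)$. By (\ref{LOCAL}), it is at most $|Q'|$ if $k$ is large enough, independently of $m$ and $M$.

In the third one, we may subtract $e^{pm}\hat U$ from $W$. Since conditioning reduces differential entropy, (\ref{LIPSCHITZ}) and (\ref{EXTRAPOL}) give
\[
I(\Theta;W\,|\,Y,\Theta^-)\leq I\big[e^{pm}(U-\hat U)|_{Q'}\big]\leq I\big[e^{pm}(U-\Pi U)|_{Q'}\big]+|Q'| .
\]
If $d=1$, then $U-\Pi U=0$. If $d>1$, the restriction of $e^{pm}(U-\Pi U)$ to a hyperplane $\{s_1=\text{const}\}$ is a field on $\Z^{d-1}$. Its spectral density is at most $\kappa e^{2pm}$, and vanishes outside a set of measure at most $\eta$. By sub-additivity over these hyperplanes and Lemma \ref{CALCULUS}(d), the third term is at most $|Q'|\,(\eta pm+\kappa)$ for $L$ large.

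We insert these bounds in (\ref{SLAB}) and (\ref{THREE}). Since $|Q'|/|Q|\to1-2k/M$ as $L\to\infty$, we obtain
\[
\cI(e^{qm}1_BU)\geq\cI(e^{pm}U)-\Big(\eta+\frac{2k}{M}\Big)pm-\kappa .
\]
To conclude, we choose successively $\eta=\varepsilon/(3p)$, the coordinates, the integer $k$, an integer $M>2k$ such that $2kp/M\leq\varepsilon/3$, and finally $q$. None of these depends on $m$, and the lemma follows.

\end{document}
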